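# A Short Proof of the Subnormality Criterion for Unbounded Weighted Composition Operators in $L^2$-Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The criterion of Budzyński, Jabłoński, Jung and Stochel for subnormality of densely defined weighted composition operators is given a short self-contained proof. The moment formula, the quasinormal extension and a normal extension are all derived from one norm identity.

## 1. Preliminaries

### 1.1. Introduction

By a theorem of Lambert (see [11]), a bounded composition operator in an $L^2$-space is subnormal exactly when the Radon–Nikodym derivatives attached to the iterates of its symbol form a Stieltjes moment sequence at almost every point. In [12] he used the representing measures to build a quasinormal extension. For unbounded operators the moment condition is too weak (see [9]; see also [7] for recent counterexamples).

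Budzyński, Jabłoński, Jung and Stochel found a substitute, the *consistency condition*. They showed that, together with a necessary positivity condition, it implies subnormality of densely defined composition operators [5] and of their weighted counterparts [6]. A variant for operator weights over discrete measure spaces appears in [4].

This note reproves the main result of [6], which is Theorem 40 there, at full strength (see Theorem 4). The only earlier proof known to us in this generality is the original one. It passes through twelve intermediate results of [6, Chapter 3], including a recurrence for Radon–Nikodym derivatives and two limit passages under conditional expectation. It also uses a characterization of quasinormal weighted composition operators, which rests on the theorem that $Q|Q|^2=|Q|^2Q$ implies quasinormality (see [10, Theorem 3.1]).

The simplification comes from letting the extension $T$ act on all measurable functions $F(x,t)$, square integrable or not. Once the measures have been adjusted on one set, $T$ satisfies
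$$\|TF\|=\|\sqrt t\,F\|\in[0,\infty]$$
and commutes pointwise with multiplication by functions of $t$. Iterating the identity gives the moment formula, infinite moments included. Dividing by $\sqrt t$ gives a polar decomposition with commuting factors, which is the definition of quasinormality. The recurrence, the limit passages and both characterizations of quasinormality become unnecessary. No result of [4, 5, 6] is assumed, and neither is the subnormality of quasinormal operators. Remark 7 compares the two proofs step by step.

Several ingredients are borrowed. The extension, which is part of the statement, goes back to [12]. Lemma 2 is a norm version of the implication (i$^\star$)$\Rightarrow$(v$^\star$) of [6, Theorem 34], where it is also checked on rectangles. The adjustment by $\delta_0$ occurs in [6, Proposition 37], and our partial isometry is an instance of the one in [6, Proposition 18]. Testing the consistency condition on $\{0\}$ is done in the unweighted case in [5, Lemma 6]. The normal extension uses Halmos's unitary dilation [8] in the standard way (cf. [3, Theorem 1] and [13, Theorem 2]).

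### 1.2. Notations and prerequisites

Put $\mathbb R_+=[0,\infty)$ and $\mathbb Z_+=\{0,1,2,\dots\}$, and let $0\cdot\infty=0$ and $0^0=1$. The symbols $\chi_\varDelta$, $\delta_0$ and $\mathfrak B(\mathbb R_+)$ denote the characteristic function of $\varDelta$, the unit mass at $0$ and the Borel $\sigma$-algebra of $\mathbb R_+$. We use two textbook theorems in the following forms.

* A measure that is absolutely continuous with respect to a $\sigma$-finite measure has a $[0,\infty]$-valued density, unique almost everywhere (see [1, Theorem 2.2.1]).
* If two measures agree on a $\pi$-system, and countably many of its members of finite measure cover the space, then they agree on the generated $\sigma$-algebra (see [2, Theorem 10.3]).

We write $\mathscr D(A)$ and $\mathscr R(A)$ for the domain and range of a Hilbert space operator $A$. A closed densely defined $A$ has a unique *polar decomposition* $A=V|A|$, where $|A|=(A^*A)^{1/2}$ and $V$ is a partial isometry with initial space $\overline{\mathscr R(|A|)}$. Such an $A$ is *quasinormal* if $V|A|\subseteq|A|V$, and *normal* if $A^*A=AA^*$. A densely defined operator is *subnormal* if it has a normal extension in a possibly larger Hilbert space.

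Let $(X,\mathscr A,\mu)$ be a $\sigma$-finite measure space, and let $\phi\colon X\to X$ and $w\colon X\to\mathbb C$ be measurable. Put $\mathrm d\mu_w=|w|^2\,\mathrm d\mu$. The *weighted composition operator* $C_{\phi,w}$ is given by
$$C_{\phi,w}f=w\cdot(f\circ\phi),\qquad \mathscr D(C_{\phi,w})=\{f\in L^2(\mu)\colon w\cdot(f\circ\phi)\in L^2(\mu)\}.$$
It is *well-defined* if this formula sends null functions to null functions, that is, if $\mu_w\circ\phi^{-1}\ll\mu$. Our standing assumption is the following.

> **(AS)** The objects $(X,\mathscr A,\mu)$, $\phi$ and $w$ are as above, and $C_{\phi,w}$ is well-defined and has dense domain.

Assume (AS), and let $\mathsf h=\mathsf h_{\phi,w}$ be the density of $\mu_w\circ\phi^{-1}$ with respect to $\mu$. Then
$$\int_X g\circ\phi\,\mathrm d\mu_w=\int_X g\,\mathsf h\,\mathrm d\mu\quad\text{for all measurable } g\colon X\to[0,\infty].\tag{1}$$
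The choice $g=|f|^2$ shows that each $f\in\mathscr D(C_{\phi,w})$ vanishes a.e. $[\mu]$ on $\{\mathsf h=\infty\}$. Since the domain is dense and $\mu$ is $\sigma$-finite, this set is null, so we take $\mathsf h$ finite everywhere. Set $Z=\{\mathsf h=0\}$. The choice $g=\chi_\varDelta$ gives
$$\mu_w(\phi^{-1}(\varDelta))=0\iff\mu(\varDelta\setminus Z)=0,\qquad\varDelta\in\mathscr A.\tag{2}$$
In particular, $\mathsf h\circ\phi>0$ a.e. $[\mu_w]$.

As $\mathsf h$ is finite, $\mu_w$ is $\sigma$-finite on $\phi^{-1}(\mathscr A)$. Hence every measurable $f\geqslant0$ has a conditional expectation $\mathsf E(f)$ with respect to $\phi^{-1}(\mathscr A)$ and $\mu_w$. It has the form $g\circ\phi$ with $g$ measurable. By (2), $g$ is determined a.e. $[\mu]$ off $Z$ and is arbitrary on $Z$. The version vanishing on $Z$ is denoted by $\mathsf E(f)\circ\phi^{-1}$. From (1) we get
$$\int_{\phi^{-1}(\varDelta)}f\,\mathrm d\mu_w=\int_\varDelta\mathsf h\cdot\big(\mathsf E(f)\circ\phi^{-1}\big)\,\mathrm d\mu,\qquad\varDelta\in\mathscr A.\tag{3}$$

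Finally, put $\widehat w_0=1$ and $\widehat w_n=\prod_{j=0}^{n-1}w\circ\phi^j$ for $n\geqslant1$. The $n$th iterate of $f\mapsto w\cdot(f\circ\phi)$ is $f\mapsto\widehat w_n\cdot(f\circ\phi^n)$. It too preserves null functions, so the density $\mathsf h_{\phi^n,\widehat w_n}$ of $\mu_{\widehat w_n}\circ(\phi^n)^{-1}$ exists. It may take the value $\infty$.

## 2. Subnormality

Section 2.1 recalls the two consistency conditions and relates them. Section 2.2 proves the norm identity and obtains the extensions from it (see Lemmas 2 and 3). The criterion follows in Section 2.3 (see Theorem 4).

### 2.1. The conditions (CC) and (CC$^{-1}$)

By a *measurable family* we mean a map $P\colon X\times\mathfrak B(\mathbb R_+)\to[0,1]$ such that each $P(x,\cdot)$ is a probability measure and each $P(\cdot,\sigma)$ is $\mathscr A$-measurable. The two conditions of [6] require that, for every $\sigma\in\mathfrak B(\mathbb R_+)$,
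$$\mathsf E(P(\cdot,\sigma))(x)=\frac{\int_\sigma t\,P(\phi(x),\mathrm dt)}{\mathsf h(\phi(x))}\quad\text{for $\mu_w$-a.e. }x,\tag{CC}$$
and, respectively,
$$\mathsf h(x)\,\big(\mathsf E(P(\cdot,\sigma))\circ\phi^{-1}\big)(x)=\int_\sigma t\,P(x,\mathrm dt)\quad\text{for $\mu$-a.e. }x.\tag{CC$^{-1}$}$$
They differ only in what they demand on $Z$.

**Lemma 1.** *Under* (AS), *a measurable family $P$ satisfies* (CC) *if and only if, for every $\sigma\in\mathfrak B(\mathbb R_+)$, the equality in* (CC$^{-1}$) *holds a.e. $[\mu]$ on $X\setminus Z$.*

*Proof.* Fix $\sigma$, and let $\varDelta$ be the set where the equality in (CC$^{-1}$) fails. Since $0<\mathsf h\circ\phi<\infty$ a.e. $[\mu_w]$, the set where the equality in (CC) fails is $\phi^{-1}(\varDelta)$, up to a $\mu_w$-null set. Now use (2). $\square$

### 2.2. A norm identity and two extensions

Let $P$ be a measurable family. Equip $Y=X\times\mathbb R_+$ with the product $\sigma$-algebra and with the $\sigma$-finite measure $\rho$ determined by
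$$\int_Y G\,\mathrm d\rho=\int_X\int_0^\infty G(x,t)\,P(x,\mathrm dt)\,\mu(\mathrm dx)$$
for measurable $G\geqslant0$ (see [1, Section 2.6]). Put
$$\varPhi(x,t)=(\phi(x),t),\qquad W(x,t)=w(x),\qquad r(x,t)=\sqrt t.$$
For measurable $F\colon Y\to\mathbb C$ and $f\colon X\to\mathbb C$, write
$$TF=W\cdot(F\circ\varPhi),\qquad\|F\|^2=\int_Y|F|^2\,\mathrm d\rho,\qquad(Jf)(x,t)=f(x).$$

**Caution.** *These functions need not be square integrable. Equalities between norms are understood in $[0,\infty]$.*

Directly from the definitions,
$$T(rF)=r\,TF,\qquad TJf=J\big(w\cdot(f\circ\phi)\big),\qquad\|Jf\|^2=\int_X|f|^2\,\mathrm d\mu.\tag{4}$$
Thus $J$ embeds $L^2(\mu)$ isometrically in $L^2(\rho)$. Whenever $C_{\varPhi,W}$ is well-defined in $L^2(\rho)$, it extends $C_{\phi,w}$ via this embedding.

**Lemma 2.** *Assume* (AS) *and let $P$ satisfy* (CC$^{-1}$). *Then*
$$\|TF\|=\|rF\|\quad\text{for every measurable }F\colon Y\to\mathbb C.\tag{5}$$

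*Proof.* By (3) and (CC$^{-1}$), for all $\varDelta\in\mathscr A$ and $\sigma\in\mathfrak B(\mathbb R_+)$,
$$\int_{\phi^{-1}(\varDelta)}P(x,\sigma)\,\mu_w(\mathrm dx)=\int_\varDelta\int_\sigma t\,P(x,\mathrm dt)\,\mu(\mathrm dx).\tag{6}$$
This says that the measures $\varOmega\mapsto\|T\chi_\varOmega\|^2$ and $\varOmega\mapsto\|r\chi_\varOmega\|^2$ agree on all rectangles $\varDelta\times\sigma$. They are finite on $\varDelta\times[0,k]$ when $\mu(\varDelta)<\infty$, and countably many such rectangles cover $Y$. Hence the two measures coincide. Integrating $|F|^2$ against them gives (5). $\square$

**Lemma 3.** *If* (5) *holds, then $C_{\varPhi,W}$ is well-defined and quasinormal, and it has a normal extension in $L^2(\rho)\oplus L^2(\rho)$.*

*Proof.* Let $M$ be the positive selfadjoint operator of multiplication by $r$ in $L^2(\rho)$. By (5), $Q:=C_{\varPhi,W}$ is well-defined and has the same domain and graph norm as $M$. So $Q$ is closed and densely defined.

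Let $s=1/r$ on $\{r>0\}$ and $s=0$ elsewhere, and put $VF=T(sF)$ for $F\in L^2(\rho)$. By (5),
$$\|VF\|=\|\chi_{\{r>0\}}F\|\quad\text{and}\quad\|T(\chi_{\{r=0\}}F)\|=0.$$
The first equality makes $V$ a partial isometry with initial space $\chi_{\{r>0\}}L^2(\rho)=\overline{\mathscr R(M)}$. The second, together with (4), gives
$$r\,VF=V(rF)=T(\chi_{\{r>0\}}F)=TF,\qquad F\in\mathscr D(M).$$
Therefore
$$Q=VM\subseteq MV.\tag{7}$$
Since $Q^*Q=MV^*VM=M^2$, the factorization $Q=VM$ is the polar decomposition, and (7) says that $Q$ is quasinormal.

Taking adjoints in (7) gives $V^*M\subseteq(MV)^*\subseteq(VM)^*=MV^*$. Set
$$U=\begin{pmatrix}V&I-VV^*\\ I-V^*V&-V^*\end{pmatrix},\qquad R=M\oplus M,\qquad N=UR.$$
The operator $U$ is unitary because $VV^*V=V$. Every entry $B$ of $U$ or $U^*$ satisfies $BM\subseteq MB$, so $U$ maps $\mathscr D(R)$ onto itself and $UR=RU$. Consequently $N$ is closed and densely defined, $N^*=RU^*$, and
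$$NN^*=UR^2U^*=R^2=N^*N.$$
Finally, $N(F\oplus0)=VMF\oplus(I-V^*V)MF=QF\oplus0$ for $F\in\mathscr D(Q)$. $\square$

### 2.3. The criterion

We can now prove the main result of [6].

**Theorem 4** ([6, Theorem 40]). *Under* (AS), *conditions* (i)–(iii) *below are equivalent:*

(i) *$\mathsf h_{\phi,w}>0$ a.e. $[\mu_w]$ and some measurable family $P$ satisfies* (CC),

(ii) *some measurable family $P$ satisfies* (CC) *and*
$$\mathsf h_{\phi^n,\widehat w_n}(x)=\int_0^\infty t^n\,P(x,\mathrm dt)\quad\text{for all }n\in\mathbb Z_+\text{ and $\mu$-a.e. }x\in X,\tag{8}$$

(iii) *some measurable family $P$ satisfies* (CC$^{-1}$).

*Moreover, for every $P$ as in* (iii), *the operator $C_{\varPhi,W}$ is a quasinormal extension of $C_{\phi,w}$, and $C_{\phi,w}$ is subnormal.*

*Proof.* (i)$\Rightarrow$(iii) By Lemma 1, the equality in (CC$^{-1}$) holds a.e. $[\mu]$ off $Z$. Redefine $P(x,\cdot)$ to be $\delta_0$ for $x\in Z$. The family remains measurable, and $\mathsf E(P(\cdot,\sigma))$ is unchanged because $\mu_w(Z)=0$. So the equality persists off $Z$, while on $Z$ both sides are now zero.

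(iii)$\Rightarrow$(ii) Lemma 1 gives (CC). By Lemma 2 and (4), for every measurable $F$ and every $n\geqslant1$,
$$\|T^nF\|=\|r\,T^{n-1}F\|=\|T^{n-1}(rF)\|=\dots=\|r^nF\|.$$
For $F=J\chi_\varDelta$, after squaring, this reads
$$\mu_{\widehat w_n}\big((\phi^n)^{-1}(\varDelta)\big)=\int_\varDelta\int_0^\infty t^n\,P(x,\mathrm dt)\,\mu(\mathrm dx),\qquad\varDelta\in\mathscr A.$$
Uniqueness of densities yields (8) for $n\geqslant1$. For $n=0$ both sides of (8) equal $1$.

(ii)$\Rightarrow$(i) By (8) with $n=1$, we have $P(x,\{0\})=1$ for $\mu$-a.e. $x\in Z$. By (CC) with $\sigma=\{0\}$, we have $\mathsf E(P(\cdot,\{0\}))=0$ a.e. $[\mu_w]$. Hence
$$\mu_w(Z)\leqslant\int_XP(\cdot,\{0\})\,\mathrm d\mu_w=\int_X\mathsf E(P(\cdot,\{0\}))\,\mathrm d\mu_w=0.$$

For the last assertion, combine Lemmas 2 and 3 with (4). The normal operator $N$ extends $C_{\phi,w}$ via the isometry $f\mapsto Jf\oplus0$. $\square$

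The companion criterion of [6] concerns the family in (i) before it is adjusted. There it is a step towards Theorem 4, whereas here it is a consequence.

**Corollary 5** ([6, Theorem 29]). *Assume* (AS), *let $\mathsf h_{\phi,w}>0$ a.e. $[\mu_w]$, and let $P$ satisfy* (CC). *Then $C_{\phi,w}$ is subnormal, the equalities in* (8) *hold a.e. $[\mu_w]$, and the operator $C_{\varPhi,W}$ built from this $P$ is a quasinormal extension of $C_{\phi,w}$.*

*Proof.* Let $\widetilde P$ be the adjusted family from the proof of (i)$\Rightarrow$(iii), and let $\widetilde\rho$ be its measure on $Y$. The family $\widetilde P$ satisfies (CC$^{-1}$) and (8), and it equals $P$ off the $\mu_w$-null set $Z$. This gives the first two assertions.

The measures $\rho$ and $\widetilde\rho$ have the same restriction to $Y_1=(X\setminus Z)\times\mathbb R_+$. By hypothesis and (2), $w=0$ a.e. $[\mu]$ on $Z\cup\phi^{-1}(Z)$. So $TF=\chi_{Y_1}T(\chi_{Y_1}F)$ almost everywhere for both measures. It follows that $C_{\varPhi,W}$ is well-defined in $L^2(\rho)$ as well as in $L^2(\widetilde\rho)$. In each space it has the form $A\oplus0$, with the same operator $A$ in $L^2(\rho|_{Y_1})$. A zero summand only adds zero summands to the polar factors, so quasinormality passes from $L^2(\widetilde\rho)$ to $L^2(\rho)$. $\square$

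*Remark 6.* The implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i) keep the same $P$. So does (ii)$\Rightarrow$(iii), because (8) already forces $P(x,\cdot)=\delta_0$ for $\mu$-a.e. $x\in Z$. This recovers the positive assertions of [6, Remark 41].

Also, (5) was deduced from (6) alone, and (6) makes sense without conditional expectation. Therefore (6) yields the moment formula and a normal extension even when $C_{\phi,w}$ is not densely defined. That $C_{\phi,w}$ is well-defined then follows from (6) with $\sigma=\mathbb R_+$.

*Remark 7.* The table shows what replaces each part of the original proof. The results in the middle column also contain further information, which Theorem 4 does not need and which is not reproved here.

| Step | In [6] | Here |
|---|---|---|
| From (CC) to (CC$^{-1}$) | Lemmas 21–23 and 36, Proposition 37, Corollary 38, Theorem 34 | Lemma 1 and one redefinition on $Z$ |
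| Moment formula | The recurrence of Lemma 26, the limit passages of Lemmas 24 and 33, the inductions in Theorems 27 and 34 | Iteration of (5) |
| $\mathsf h_{\phi,w}>0$ a.e. $[\mu_w]$ | Theorem 27, through the kernels of both operators (Lemma 11, Proposition 12) | (CC) with $\sigma=\{0\}$ |
| Quasinormality | Theorems 20, 27 and 29, Proposition 18, and [10, Theorem 3.1] | The definition, checked in (7) |
| Normal extension | Quoted from [13, Theorem 2] | The matrix in Lemma 3 |
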